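# The Strong Statistical Query Dimension at Every Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman's strong statistical query (SQ) dimension $d$ determines the number of queries of tolerance $\tau$ needed for PAC or agnostic learning only up to a factor of $1/\tau^2$. His later extension to unknown distributions has the same factor. We show that it can be replaced by the description length of a concept. For PAC learning of a class $C$ over a fixed distribution, with the original accuracy and tolerance, $O(d\cdot\min\{\log|C|/\log d,\ \tau^{-2}\})$ queries suffice, and this bound is optimal. For agnostic learning, distribution-specific or distribution-independent, the deterministic query complexity is linear in $d$ up to factors polynomial in the description length, $\log(1/\tau)$ and $1/\delta$, where $\delta$ is an additive loss in accuracy. For distribution-independent PAC learning, and more generally for any convex family of marginals, it is at most quadratic in $d$ up to such factors. The exponent 2 is optimal for convex families.

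## 1 Introduction

In the statistical query model of Kearns [Kea98], a learner chooses bounded functions of a labeled example and receives their expectations within a tolerance $\tau$. There are two resources. The tolerance stands for the amount of data, and the number of queries bounds the running time from below. We ask how accurately a simple dimension determines the number of queries at a given tolerance.

Weak SQ learning over a fixed distribution was characterized by Blum et al. [BFJ+94]. Characterizations of strong learning followed in [KL02, BCGKL07, Sim07, Szö09, Fel12]. Feldman's dimension [Fel12] is the number of queries needed to check a guess. For every reference distribution over examples, $d$ fixed queries must distinguish it from every input on which its best classifier is inaccurate. His main theorem states that, for a fixed marginal,

$$\mathrm{SQSD}(\epsilon+\tau,\tau)-2\ \le\ \mathrm{SLC}(\epsilon,\tau)\ \le\ \frac{\mathrm{SQSD}(\epsilon,4\tau)}{3\tau^2}. \tag{1}$$

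Here SQSD is the dimension and SLC is the deterministic query complexity of learning to error $\epsilon$. The theorem also covers agnostic learning. Feldman later extended the approach to arbitrary statistical problems and to randomized algorithms [Fel17]. For distribution-independent learning over a domain $X$, the overhead of that extension is of order $\log|X|/\tau^2$.

These results characterize learning with polynomially many queries of inverse-polynomial tolerance. They say much less at smaller tolerances. If concepts have $n$-bit descriptions and $\tau=2^{-n/10}$, then (1) cannot tell a polynomial number of queries from an exponential one.

### 1.1 Our Results

We remove the polynomial dependence on $1/\tau$ without changing the dimension. Let $n$ bound $\log|C|$ and $\log|X|$. The table shows the *overhead*, that is, the upper bound on the number of queries divided by the dimension $d$. Constants are omitted, and the last three rows assume $d\ge n+\log(1/\tau)$ for simplicity.

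| Model | Method of [Fel12, Fel17] | This work |
|---|---|---|
| PAC, fixed distribution | $1/\tau^2$ | $n/\log d$ (Th. 3.3) |
| Agnostic, fixed distribution | $1/\tau^2$ | $n/\delta$ (Th. 4.2) |
| Agnostic, distribution-independent | $n/\tau^2$ | $n/\delta$ (Th. 4.2) |
| PAC, distribution-independent | $n/\tau^2$ | $n\min\{d,1/\tau\}$ (Th. 4.2) |

The first row has exactly the accuracy and tolerance of (1). The other rows use the dimension at $5\tau$ and lose $\tau$ in accuracy. The agnostic rows lose a further $\delta$, which can be chosen freely. The bound in the last row holds in all four models. Hence the dimension and the deterministic query complexity are polynomially related at every tolerance, up to factors polynomial in $n$ and $\log(1/\tau)$.

Two lower bounds complement these results.

- In the first row, the smaller of the old and new bounds is optimal up to a constant factor (Th. 3.5).
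- The last row holds for every convex family of marginals, and in that generality its quadratic dependence on $d$ is necessary (Th. 4.4).

For PAC learning over a fixed distribution we also treat randomized algorithms. There we reduce the loss in tolerance, which is 4 in [Fel12] and 3 in [Fel17], to $2+\eta$ (Th. 3.4).

### 1.2 Overview of the Proof

The algorithms of [Fel12, Fel17] move a reference distribution toward the input in steps of size $\tau$. We instead eliminate concepts. The difficulty is to find a reference whose queries eliminate many of them.

For a fixed distribution, suppose that no query splits the remaining concepts. Then every query has a typical answer. The average of the concepts need not give these answers, since a few outliers can shift it by much more than $\tau$. We show that one reweighting of the concepts controls the outliers of all queries simultaneously.

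In the other models a concept corresponds to a convex set of inputs. For each reference we show that the answers that give no progress lie on one side of a hyperplane. It then suffices to find a reference for which the input lies on the other side. A minimax argument and a binary search find one with logarithmically many queries.

### 1.3 Relation to Earlier Work

The closest result is the general dimension of Köbler and Lindner [KL02] and Balcázar et al. [BCGKL07]. It has overhead $O(\log|C|)$ for PAC learning over a fixed distribution. That dimension maximizes over schemes for answering all possible queries, and these schemes need not come from a single distribution. Its halving argument counts the possible inputs, so it does not give our bounds for agnostic or distribution-independent learning. The dimensions of [Szö09, BDPS23] are based on pairwise correlations and do not take the tolerance as a separate parameter.

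A bound of the form $d\log|C|/\log d$ is known for membership queries [Heg95]. Lemmas 3.1 and 3.2 are finite, quantitative relatives of classical results on operators into $L_0$ [Mau74, KPR82] and on nearly additive set functions [KR83]. We prove them directly. The minimax step in Lemma 4.1 is familiar from forecast hedging [FH21]. Theorem 4.4 uses lines over a finite field, as in [Fel17], and a sampling argument in the style of Clarkson [Cla95].

## 2 Preliminaries

### 2.1 The Learning Model

Let $X$ be finite, let $C\subseteq\{-1,1\}^X$ with $|C|\ge2$, and put $Z=X\times\{-1,1\}$. A *query* is a function $g:Z\to[-1,1]$. For a signed measure $A$ on $Z$, write $A[g]=\sum_zA(z)g(z)$. On an input distribution $A$, the oracle answers $g$ with any number within $\tau$ of $A[g]$. Throughout, $0<\tau\le1/2$.

For a hypothesis $h:X\to[-1,1]$, let $c_h(x,y)=yh(x)$ and $\mathrm{err}(A,h)=(1-A[c_h])/2$.

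Fix a nonempty convex family $\mathcal P$ of distributions on $X$. A single distribution gives distribution-specific learning, and the family of all distributions gives distribution-independent learning. Let $\mathcal A$ be the convex set of distributions on $Z$ with marginal in $\mathcal P$, and let

$$\mathcal A_\alpha=\{A\in\mathcal A:\ \mathrm{err}(A,f)\le\alpha\text{ for some }f\in C\}.$$

We denote by $\mathrm{SLC}(\alpha,\beta,\tau)$ the least number of queries of tolerance $\tau$ with which a deterministic algorithm achieves error at most $\beta$ on every $A\in\mathcal A_\alpha$. This is $(\alpha,\beta)$-agnostic learning, and $\alpha=0$ is PAC learning.

### 2.2 The Dimension

For $R\in\mathcal A$, let $h_R(x)=\mathrm{sign}(R(x,1)-R(x,-1))$, with $\mathrm{sign}(0)=1$. This hypothesis maximizes $R[c_h]$.

**Definition 2.1.** $\mathrm{SQSD}(\alpha,\beta,\gamma)$ is the least $d$ such that every $R\in\mathcal A$ has a set $G_R$ of at most $d$ queries with the following property. If $A\in\mathcal A_\alpha$ and $\mathrm{err}(A,h_R)>\beta$, then $|A[g]-R[g]|\ge\gamma$ for some $g\in G_R$.

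Suppose that $\mathcal P=\{D\}$ and that $A$ and $R$ have conditional label means $\phi$ and $\psi$. Then $A[g]-R[g]=\langle\phi-\psi,g'\rangle_D$, where $g'(x)=(g(x,1)-g(x,-1))/2$. So this is exactly the dimension of [Fel12]. The lower bound from that paper holds for any $\mathcal P$.

**Lemma 2.2 ([Fel12]).** If $|A[g]-R[g]|\le\gamma$ for $g\in\{c_h,c_{h_R}\}$, then $\mathrm{err}(A,h_R)\le\mathrm{err}(A,h)+\gamma$. Consequently,

$$\mathrm{SLC}(\alpha,\beta,\tau)\ge\mathrm{SQSD}(\alpha,\beta+\tau,\tau)-2.$$

**Proof.** We have $A[c_{h_R}]\ge R[c_{h_R}]-\gamma\ge R[c_h]-\gamma\ge A[c_h]-2\gamma$. For the second claim, run the learner with the answers $R[g]$, stopping it at its query budget, and let $h$ be its output. Let $G_R$ consist of its queries, $c_h$ and $c_{h_R}$. If $A\in\mathcal A_\alpha$ agrees with $R$ within $\tau$ on $G_R$, then the run is valid for $A$, and the first claim applies. ∎

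In all upper bounds we assume that the dimension is finite.

## 3 Strong SQ Dimension over a Fixed Distribution

In this section $\mathcal P=\{D\}$ and $\alpha=0$. We identify a concept $f$ with the distribution of $(x,f(x))$ for $x\sim D$.

### 3.1 A Reference That Gives the Typical Answers

For a finitely supported distribution $\lambda$ over queries and a signed measure $u$, let $\|u\|_\lambda=(\mathbf E_{g\sim\lambda}u[g]^2)^{1/2}$. This seminorm may be large only because of rare queries. The first lemma shows that it can still be detected with constant probability.

**Lemma 3.1.** For every $\lambda$ there is a random query $g$ such that, for every $u$,
$$\Pr\big[|u[g]|\ge\|u\|_\lambda/24\big]\ge1/4.$$

**Proof.** We define centered Gaussian vectors $\Gamma_0,\Gamma_1,\dots$ in $\mathbb R^Z$ whose coordinates have variance at most 1. Let $\Gamma_0$ have covariance $\mathbf E_{g\sim\lambda}[gg^\top]$. Given $\Gamma_k$, let $B_k$ be its coordinatewise clipping to $[-3,3]$, and let $E_k=\Gamma_k-B_k$. With $\varphi$ the standard normal density,
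$$\mathbf E\,E_k(z)^2\le2\varphi(3)\int_0^\infty t^2e^{-3t}\,dt<1/640.$$
Let $\Gamma_{k+1}$ have covariance $640\,\mathbf E[E_kE_k^\top]$. With independent uniform signs $\xi_k$, put
$$g=\frac16\sum_{k\ge0}\xi_k2^{-k}B_k .$$
This function takes values in $[-1,1]$.

Fix $u$ with $\|u\|_\lambda>0$, and let $s_k$ be the standard deviation of $u[\Gamma_k]$. Then $s_0=\|u\|_\lambda$ and $s_k\le\|u\|_1$. So some $k$ maximizes $2^{-k}s_k$, and this $k$ satisfies $2^{-k}s_k\ge s_0$ and $s_{k+1}\le2s_k$.

We have $\Pr[|u[\Gamma_k]|<s_k/2]\le0.4$. By Markov's inequality,
$$\Pr[|u[E_k]|>s_k/4]\le\frac{16s_{k+1}^2}{640s_k^2}\le0.1.$$
Hence $|u[B_k]|\ge s_k/4$ with probability at least $1/2$. Given all the other variables, at least one value of $\xi_k$ makes $|u[g]|\ge2^{-k}|u[B_k]|/6$. The lemma follows. ∎

**Lemma 3.2.** Let $V\subseteq C$ be nonempty and let $0<a\le1/100$. Suppose that for every query $g$, some closed interval $I_g$ of length $2\tau$ contains $f[g]$ for at least $(1-a)|V|$ concepts $f\in V$. Then there is $R\in\mathrm{conv}(V)$ such that, for every query $g$ and uniform $f\in V$:

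1. $\Pr\big[|f[g]-R[g]|\ge2\tau\big]\le60\sqrt a$;
2. $\Pr\big[|f[g]-R[g]|>(2+130\sqrt a)\tau\big]\le a$.

**Proof.** Let $m(g)$ be the midpoint of $I_g$. We first find $w:V\to[0,1]$ with $\mathbf Ew\ge1-8a$ and
$$\mathbf E_f\big[w(f)(f[g]-m(g))^2\big]\le(117\tau)^2\quad\text{for all }g. \tag{2}$$
The admissible weights form a compact convex set. By compactness and the minimax theorem, it suffices to satisfy (2) on average over $g\sim\lambda$, for each finitely supported $\lambda$ separately.

For independent uniform $f,f'\in V$ and any fixed $g$, we have $\Pr[|f[g]-f'[g]|>2\tau]\le2a$. Lemma 3.1 then gives $\Pr[\|f-f'\|_\lambda>48\tau]\le8a$. Fix $f'$ such that $U=\{f:\|f-f'\|_\lambda\le48\tau\}$ has density at least $1-8a$ in $V$.

For each $g$, at least half of the concepts lie in $U$ and have $f[g]\in I_g$. Therefore
$$\big(|m(g)-f'[g]|-\tau\big)_+^2\le2\,\mathbf E_f\big[\mathbf 1_U(f)(f[g]-f'[g])^2\big].$$
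Averaging over $\lambda$, the $L_2(\lambda)$ norm of $m(g)-f'[g]$ is at most $\tau+48\sqrt2\,\tau\le69\tau$. By the triangle inequality, $w=\mathbf 1_U$ satisfies the averaged form of (2).

Now take $w$ as in (2) and put $R=\mathbf E[w(f)f]/\mathbf Ew$. Fix $g$ and let $Y=f[g]-R[g]$. Then $\mathbf E[wY]=0$ and $\mathbf E[wY^2]\le(117\tau)^2$. If $R[g]$ is interior to $I_g$, both claims are immediate.

Otherwise assume, by symmetry, that $\Delta=\min I_g-R[g]\ge0$. Then $\Pr[Y<0]\le a$, and the Cauchy–Schwarz inequality gives
$$\mathbf E[wY_+]=\mathbf E[wY_-]\le117\tau\sqrt a.$$
It follows that $\Pr[|Y|\ge2\tau]\le a+8a+117\sqrt a/2\le60\sqrt a$. It also follows that $(1-9a)\Delta\le117\tau\sqrt a$. Thus $\Delta\le130\tau\sqrt a$, which proves the second claim. ∎

### 3.2 The Characterization

**Theorem 3.3.** Let $d=\max\{2,\mathrm{SQSD}(0,\epsilon,4\tau)\}$. Then
$$\mathrm{SLC}(0,\epsilon,\tau)=O\!\left(\frac{d\log|C|}{\log d}\right).$$

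**Proof.** Let $d'=\max\{d,60^8\}$ and $a=1/\sqrt{d'}$. The algorithm keeps the set $V$ of concepts consistent with all answers so far. If some query has no interval $I_g$ as in Lemma 3.2, the algorithm asks it. Whatever the answer, $|V|$ is multiplied by at most $1-a$.

Otherwise it takes $R$ from Lemma 3.2 and asks all of $G_R$. Suppose that every answer differs from $R[g]$ by less than $3\tau$. Then the target differs from $R$ by less than $4\tau$ on $G_R$. So $h_R$ has error at most $\epsilon$, and the algorithm outputs it.

If instead some answer differs from $R[g]$ by at least $3\tau$, then every remaining concept has $|f[g]-R[g]|\ge2\tau$. In this case $|V|$ is multiplied by at most $60\sqrt a\le(d')^{-1/8}$.

The target is never removed, so the number of queries is at most
$$\sqrt{d'}\ln|C|+d\,(1+8\ln|C|/\ln d').$$
Finally $d\le|C|$, since $G_R$ needs at most one query per concept. This gives the stated bound. ∎

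For randomized algorithms the appropriate dimension is fractional, as in [Fel17]. Let $\mathrm{FSD}(\epsilon,\gamma)$ be the least $r\ge1$ with the following property. For every $R\in\mathcal A$ and every $V\subseteq\{f\in C:\mathrm{err}(f,h_R)>\epsilon\}$, some query $g$ has $|f[g]-R[g]|\ge\gamma$ for at least $|V|/r$ concepts $f\in V$.

**Theorem 3.4.** A randomized learner with error $\epsilon$, tolerance $\tau$ and success probability $2/3$ needs at least $\frac23\mathrm{FSD}(\epsilon+\tau,\tau)-2$ queries. Conversely, for $0<\eta\le1$,
$$\mathrm{SLC}(0,\epsilon+\tau,\tau)=O\big((\mathrm{FSD}(\epsilon,(2+\eta)\tau)+\eta^{-2})\log|C|\big).$$

**Proof.** Apply the simulation of Lemma 2.2 to a $q$-query learner. It gives a random set of $q+2$ queries. Each $f$ with $\mathrm{err}(f,h_R)>\epsilon+\tau$ differs from $R$ by at least $\tau$ on one of them with probability at least $2/3$. Averaging over $f\in V$ proves the lower bound.

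For the upper bound, let $r=\mathrm{FSD}(\epsilon,(2+\eta)\tau)$ and $a=\min\{1/(3r),(\eta/131)^2\}$. As before, ask a query that has no interval $I_g$ whenever one exists. Otherwise take $R$ from Lemma 3.2. By its second claim, no query separates a $1/(2r)$ fraction of $V$ from $R$ by $(2+\eta)\tau$. Hence more than half of $V$ has $\mathrm{err}(f,h_R)\le\epsilon$.

Now ask $c_{h_R}$. An answer of at least $1-2\epsilon-\tau$ certifies error at most $\epsilon+\tau$, and any other answer halves $V$. So $O(\log|C|/a)$ queries suffice. ∎

### 3.3 Optimality

**Theorem 3.5.** For all sufficiently large $d$ and $1/\tau$, and all $N\ge(d/\tau)^{12}$, there are $C$ and $D$ with $|C|\le N$ and $\mathrm{SQSD}(0,\frac15,4\tau)\le d$ such that
$$\mathrm{SLC}(0,\tfrac15,\tau)=\Omega\!\left(d\cdot\min\left\{\frac{\log N}{\log d},\frac1{\tau^2}\right\}\right).$$

**Proof.** Put $b=d-1$, $\theta=16\tau$ and $k=\lfloor\min\{\log_bN,\ 1/(10\theta^2)\}\rfloor$. Then $k\ge4$ and $b^k\ge\tau^{-12}$.

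Take the complete $b$-ary tree of depth $k$, with an independent uniform sign $\xi_v$ at each non-root node. Let $S_v$ be the sum of the signs on the path from the root to $v$. For $v$ at depth $t$, let
$$\psi_v=\cos^{k-t}(\theta)\sin(\theta S_v).$$
Given the signs, draw for each leaf $u$ an independent $\pm1$ variable $f_u$ with mean $\psi_u$. A point of $X$ lists all the values $\xi_v$ and $f_u$, and $D$ is their joint distribution. The concepts are the coordinates $f_u$. The part of a query that does not depend on the label can be answered exactly, so we treat a query as a correlation $\langle g,\cdot\rangle_D$ with $g:X\to[-1,1]$.

*The dimension.* If $v$ is on the path to $u$, then $\langle f_u,\xi_v\rangle_D=\sin\theta\cos^{k-1}\theta\ge8\tau$. Otherwise this correlation is 0. Given a reference with conditional label mean $\psi$, call $v$ active if it is the root or if $\langle\psi,\xi_v\rangle_D\ge4\tau$. Let $v$ be a deepest active node.

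If $v$ is not the root, the query $\xi_v$ separates $\psi$ from all concepts that are not below $v$. If $v$ is internal, the signs of its $b$ children separate $\psi$ from the concepts below $v$. If $v$ is a leaf, the query $f_v$ suffices, because $\langle f_v-\psi,f_v\rangle_D\ge\Pr_D[f_v\ne\mathrm{sign}\,\psi]$. So the dimension is at most $d$.

*The adversary.* For a node $v$ at depth $t$ with parent $p$, put
$$\chi_v=\frac{\psi_v-\psi_p}{\theta}=\xi_v\,\frac{\sin\theta}{\theta}\cos^{k-t}(\theta)\cos(\theta S_p).$$
For a leaf $u$, put $r_u=f_u-\psi_u$. The functions $\chi_v$ and $r_u$ are pairwise orthogonal and have norm at most 1. Let $w_g(v)$ be the sum of the squared correlations of $g$ with those of them that are indexed by the subtree of $v$, including $v$. Bessel's inequality gives $w_g(\text{root})\le1$.

Let $\eta=1/34$ and $m=\lfloor\eta^2b/2\rfloor$. Suppose that a learner makes at most $m\lfloor k/2\rfloor$ queries. Divide them into phases $t=0,\dots,\lfloor k/2\rfloor-1$ of at most $m$ queries each, and let later phases be empty. Let $v_0$ be the root. In phase $s$, answer $g$ with $\langle g,\psi_{v_s}\rangle_D$. Then choose the child $v_{s+1}$ of $v_s$ that minimizes
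$$W_{s+1}=\sum_{t\le s}\ \sum_{g\text{ in phase }t}(b/2)^{s-t}\,w_g(v_{s+1}).$$
With $W_0=0$, averaging over the children gives $W_{s+1}\le W_s/2+m/b$. Hence $W_s\le\eta^2$ for all $s$. So a query $g$ from phase $t$ satisfies $w_g(v_s)\le\eta^2(2/b)^{s-t-1}$ for all $s>t$.

For any child $u$ of $v_{k-1}$ we have $f_u-\psi_{v_t}=\theta\sum_{s=t+1}^{k-1}\chi_{v_s}+\theta\chi_u+r_u$. Therefore
$$|\langle g,f_u-\psi_{v_t}\rangle_D|\le2\theta\eta+2\eta(2/b)^{(k-t-2)/2}\le34\eta\tau=\tau.$$
Here we used $b\ge8$, $k-t-2\ge k/4$ and $(2/b)^{k/8}\le b^{-k/12}\le\tau$.

Thus two distinct leaves $u,u'$ are consistent with all answers. They satisfy
$$\mathbf E|f_u+f_{u'}|=1+\langle\psi_u,\psi_{u'}\rangle_D\le1+k\theta^2<6/5.$$
No hypothesis has correlation $3/5$ with both, so the learner fails. ∎

## 4 Agnostic and Distribution-Independent Learning

We now allow any convex family $\mathcal P$. Put
$$\kappa=\sum_{z\in Z}\sup_{A\in\mathcal A}A(z).$$
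For a fixed distribution $\kappa=2$, and in general $\kappa\le2|X|$.

### 4.1 Finding a Reference

Suppose that every reference $R$ comes with a query $g_R$. The methods of [Fel12, Fel17] find an $R$ that agrees with the input on $g_R$, using a number of queries of order $1/\tau^2$ or more. Agreement in one direction is much cheaper.

**Lemma 4.1.** For any family of queries $(g_R)_{R\in\mathcal A}$, there is a deterministic algorithm that, on every input $A\in\mathcal A$, finds $R$ with
$$A[g_R]\ge R[g_R]-5\tau/2.$$
It makes $O(\log(\kappa/\tau))$ queries of tolerance $\tau$ in $O(\log(1/\tau))$ rounds.

**Proof.** Let $\ell_R=g_R-R[g_R]$, a function with values in $[-2,2]$. Take a finite $\tau/20$-net of $\mathcal A$ in the $\ell_1$ norm. Every $A\in\mathcal A$ has $A[\ell_R]\ge-\tau/20$ for some $R$ in the net. By the minimax theorem there is a distribution $\lambda$ on the net such that $\bar\ell=\mathbf E_{R\sim\lambda}\ell_R$ satisfies $A[\bar\ell]\ge-\tau/20$ for all $A\in\mathcal A$.

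Let $L=\lceil2\log_2(1/\tau)\rceil$ and $\sigma_j=2^{-j/2}/20$. Draw $m2^L$ references independently from $\lambda$, and arrange them in a binary tree of blocks. A block $B$ at level $j\in\{0,\dots,L\}$ contains $m2^j$ references. Let $\ell_B$ be the average of their functions $\ell_R$.

Let $E$ be the set of $z$ such that $|\ell_B(z)-\bar\ell(z)|>\sigma_j$ for some $j$ and some block $B$ at level $j$. By Hoeffding's inequality, $\Pr[z\in E]\le2^{L+2}e^{-m/3200}$. So for a suitable $m=O(\log(\kappa/\tau))$ we can fix a sample with $\sum_{z\in E}\sup_AA(z)\le\tau/20$. This choice does not depend on the input.

Let $\ell'_B$ equal $\ell_B$ outside $E$ and 0 on $E$. At the root,
$$A[\ell'_B]\ge A[\bar\ell]-2A(E)-\sigma_L\ge-\tau/5.$$
At a block $B$ whose halves $B_1,B_2$ are at level $j$, ask the query $(\ell'_{B_1}-\ell'_{B_2})/(2\sigma_j)$, which takes values in $[-1,1]$. Move to $B_1$ if the answer is nonnegative, and to $B_2$ otherwise. Since $\ell'_B=(\ell'_{B_1}+\ell'_{B_2})/2$, this step decreases $A[\ell'_B]$ by at most $\sigma_j\tau$.

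We have $\sum_j\sigma_j<1/5$. The final block therefore satisfies $A[\ell_B]\ge-2\tau/5-2A(E)\ge-\tau/2$. Ask $g_R$ for each of its $m$ references, and return the one with the largest estimate of $A[\ell_R]$. This loses at most $2\tau$ more. ∎

### 4.2 The Characterization

**Theorem 4.2.** Let $0\le\delta\le1$ and $d=\max\{1,\mathrm{SQSD}(\alpha+\delta,\beta,5\tau)\}$. Put $k=\min\{d,\lceil1/(\delta+\tau)\rceil\}$. Then
$$\mathrm{SLC}(\alpha,\beta+\tau,\tau)=O\big((d+\log(\kappa/\tau))\cdot k\log|C|\big).$$
The algorithm uses $O(k\log|C|\log(1/\tau))$ rounds of queries.

**Proof.** Let $\rho=\max\{1/(d+1),\delta,\tau/8\}$, so that $1/\rho=O(k)$. The algorithm keeps a set $V$, initially $C$, that contains every concept with error at most $\alpha$ on the input. Each phase either outputs a hypothesis or removes a $\rho$ fraction of $V$.

Pad each $G_R$ to a list of exactly $d$ queries, and write $A[G_R]$ for the vector of their expectations. Fix $R$ and $z\in[-1,1]^d$. A *witness for $f$ at $z$* is a distribution $A'\in\mathcal A$ with
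$$\mathrm{err}(A',f)\le\alpha,\qquad\mathrm{err}(A',h_R)>\beta,\qquad\|A'[G_R]-z\|_\infty\le\tau.$$
Let $S_R$ be the set of $z$ at which more than $(1-\rho)|V|$ concepts of $V$ have a witness.

**Claim.** Every $z\in\mathrm{conv}(S_R)$ satisfies $\|z-R[G_R]\|_\infty\ge15\tau/4$.

To prove the claim, use Carathéodory's theorem to write $z=\sum_j\lambda_jz_j$ as a convex combination of at most $d+1$ points of $S_R$. By averaging, some $f\in V$ has witnesses $A_j$ at $z_j$ for all $j$ in a set $J$ with $\lambda(J)>1-\rho$. We define a mixture $A'$ in three cases.

- If $\rho=1/(d+1)$, a union bound lets us choose $f$ so that $J$ contains every index. Put $A'=\sum_j\lambda_jA_j$.
- If $\rho=\delta$, then for $j\notin J$ let $A_j$ be a witness at $z_j$ for any concept. Put $A'=\sum_j\lambda_jA_j$. The extra terms add at most $\delta$ to the error of $f$.
- If $\rho=\tau/8$, put $A'=\sum_{j\in J}\lambda_jA_j/\lambda(J)$. Dropping the other indices moves the average of the $z_j$ by at most $\tau/4$ in each coordinate.

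In every case $A'\in\mathcal A_{\alpha+\delta}$, $\mathrm{err}(A',h_R)>\beta$ and $\|A'[G_R]-z\|_\infty\le5\tau/4$. Definition 2.1 gives $\|A'[G_R]-R[G_R]\|_\infty\ge5\tau$, which proves the claim.

By the claim and the separation theorem, there is $u_R\in\mathbb R^d$ with $\|u_R\|_1\le1$ such that the query $g_R=\langle u_R,G_R\rangle$ satisfies
$$\langle u_R,z\rangle\le R[g_R]-15\tau/4\quad\text{for all }z\in S_R. \tag{3}$$
If $S_R$ is empty, take $u_R=0$.

A phase applies Lemma 4.1 to these queries and obtains $R$. It then asks $c_{h_R}$. If the answer is at least $1-2\beta-\tau$, it outputs $h_R$, whose error is at most $\beta+\tau$.

Otherwise the input $A$ has $\mathrm{err}(A,h_R)>\beta$. The algorithm asks $G_R$ and clips the answers to a vector $z\in[-1,1]^d$. Then
$$\langle u_R,z\rangle\ge A[g_R]-\tau\ge R[g_R]-7\tau/2,$$
so $z\notin S_R$ by (3). Hence at least $\rho|V|$ concepts have no witness at $z$, and we remove them. A concept with $\mathrm{err}(A,f)\le\alpha$ is not removed, because $A$ itself is a witness for it.

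There are at most $1+\ln|C|/\rho$ phases, each with $d+O(\log(\kappa/\tau))$ queries. ∎

Taking $\alpha=\delta=0$ gives the bound for PAC learning stated in the introduction.

The theorem also covers the usual agnostic model, in which the optimal error is unknown. Let $\mathrm{ASLC}(\epsilon,\tau)$ be the deterministic query complexity of achieving error $\min_{f\in C}\mathrm{err}(A,f)+\epsilon$ on every $A\in\mathcal A$. Put
$$d_\epsilon(\gamma)=\sup_{\alpha\ge0}\mathrm{SQSD}(\alpha,\alpha+\epsilon,\gamma).$$

**Corollary 4.3.** We have $\mathrm{ASLC}(\epsilon,\tau)\ge d_{\epsilon+\tau}(\tau)-2$. For $\tau\le\delta\le1$,
$$\mathrm{ASLC}(\epsilon+3\delta,\tau)=O\big((d_\epsilon(5\tau)+\log(\kappa/\tau))\log|C|/\delta\big).$$

**Proof.** The lower bound is Lemma 2.2. For the upper bound, run the preceding algorithm with $\alpha=i\delta$ and $\beta=\alpha+\delta+\epsilon$, for $i=\lceil1/\delta\rceil,\dots,0$. Keep $V$ from one run to the next. Stop if $V$ becomes empty, and return the last hypothesis found.

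Every run in which $\alpha$ is at least the optimal error finds a hypothesis. So the excess error is at most $\epsilon+2\delta+\tau$. Each phase either decreases $i$ or removes at least a $\delta$ fraction of $V$. Hence there are $O(\log|C|/\delta)$ phases. ∎

### 4.3 The Quadratic Term Is Necessary

One might hope that Theorem 4.2 stays linear in $d$ at $\delta=0$, up to logarithmic factors. This is false even for PAC learning.

**Theorem 4.4.** For every sufficiently large even $t$ there are a class $C$, a convex family $\mathcal P$ and a tolerance $\tau$, with $|C|,|X|,1/\tau\le t^{O(1)}$, such that
$$\mathrm{SQSD}(0,0.1,5\tau)=O(t\log t)\qquad\text{and}\qquad\mathrm{SLC}(0,0.49,\tau)\ge t^2/12.$$

**Proof.** Let $M=t^4$, $I=[M]\times[t]$, $B=|I|=t^5$ and $\tau=t^{-13}$. A *state* is a vector $s=(p,w)\in[-B,B]^{2B}$, where $p,w\in\mathbb R^I$. We encode it as a distribution on $\Omega=[2B]\times\{-1,1\}$ by
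$$Q_s(i,\sigma)=(1+\sigma s_i/B)/(4B).$$
Let $\Pi$ be the convex set of matrices $p$ whose rows are probability vectors and satisfy $\sum_e\min_cp_{e,c}\ge M/(4t)$.

Take a field $\mathbb F$ of size $r\in[t^{40},2t^{40}]$, and let $X=\Omega\times\mathbb F^2$. Each of the $r^2$ non-vertical lines $L$ defines a concept $f_L$, which is positive exactly on $\Omega\times L$.

Each line also receives an independent random *rule*. The rule consists of a set $F\subseteq I$, containing each element independently with probability $1/t$, together with independent uniform $c_a\in[t]$ and $\sigma_a\in\{-1,1\}$ for $a\in F$. Let $K_L$ be the convex set of states such that
$$p\in\Pi,\qquad w_a=\sigma_a\,p_{e,c_a}\ \text{ for all }a=(e,j)\in F.$$
Let $U_L$ and $U$ be the uniform distributions on $L$ and on $\mathbb F^2$. Define $\mathcal P$ as the convex hull of the distributions
$$P_{L,s}=Q_s\times\tfrac12(U_L+U),\qquad s\in K_L.$$
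We show that both bounds hold with probability $1-o(1)$ over the rules.

*The dimension.* For a distribution $A$ on $Z$, let $\mu(A)$ be the probability of a positive label. Let $A^+$ be its marginal on $\Omega$ given a positive label, and put
$$\hat s(A)_i=2B^2\big(A^+(i,1)-A^+(i,-1)\big).$$
Both $U$ and every $U_{L'}$ with $L'\ne L$ give $L$ mass at most $1/r$. So if $A\in\mathcal A$ is labeled by $f_L$ and $\mu(A)\ge1/30$, then $\hat s(A)$ is within $O(B^2/r)$ of some $s=(p,w)\in K_L$ in each coordinate.

Fix a reference $R$. We put $\mathbf 1[y=1]$ and $c_{h_R}$ in $G_R$, and consider inputs $A\in\mathcal A_0$ that agree with $R$ within $5\tau$ on $G_R$. If $\mu(R)<1/20$, add $c_h$ for $h\equiv-1$. Lemma 2.2 then gives $\mathrm{err}(A,h_R)\le1/20+10\tau\le0.1$.

Otherwise write $\hat s(R)=(\hat p,\hat w)$. For $\|u\|_1\le1$, the quantity $\mu(A)\langle u,\hat s(A)\rangle/(2B^2)$ is the expectation of a query. Adding that query to $G_R$ ensures
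$$|\langle u,s-\hat s(R)\rangle|=O(B^2\tau)<t^{-2}.$$
If $\hat p$ has $\ell_\infty$ distance at least $t^{-2}$ from $\Pi$, one separating vector $u$ excludes all inputs.

If not, take a point of $\Pi$ within $t^{-2}$ of $\hat p$. At least $M/8$ of its rows have all entries at least $1/(8t)$. Choose $m=\lceil8\ln r\rceil$ such rows, and add the queries for the $2tm$ coordinates of $p$ and $w$ in them. In these rows every entry of $p$ exceeds $1/(8t)-2t^{-2}>t^{-2}$. The rule of $L$ must therefore satisfy $\sigma_a=\mathrm{sign}(\hat w_a)$ for every $a\in F$ in these rows.

For fixed rows and signs, a random rule passes this test with probability $(1-1/(2t))^{tm}\le r^{-4}$. The probability that $5t$ or more lines pass is at most $r^{-10t}$. There are at most $(M2^t)^m\le r^{9t}$ choices of rows and signs. So with probability $1-o(1)$, fewer than $5t$ lines pass for every choice. Add $c_{f_L}$ for each passing line. Lemma 2.2 now gives $\mathrm{err}(A,h_R)\le5\tau$, and $|G_R|=O(t\log t)$.

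*The adversary.* Consider a learner that makes $q=\lfloor t^2/12\rfloor$ queries. For a query $g$, let $\bar g(\omega)$ be the average of $g((\omega,x),y)$ over uniform $x\in\mathbb F^2$ and $y\in\{-1,1\}$, rounded to the nearest multiple of $\tau/4$.

The adversary keeps a set $S$ of zero-one matrices with one 1 in each row. Initially $S$ contains all $t^M$ of them. It answers $g$ with the multiple of $\tau$ that is within $\tau/2$ of $Q_{(p,0)}[\bar g]$ for the most $p\in S$, and discards the other matrices. At the end $|S|\ge e^{-b}t^M$, where $b=q\ln(3/\tau)=O(t^2\log t)$.

Each map $(p,w)\mapsto Q_{(p,w)}[\bar g]$ is affine. Let $W\in\mathbb R^{q\times I}$ collect the coefficients of $w$ in the $q$ queries. Given $F$, call $a\in I$ *stuck* if column $a$ of $W$ is not a linear combination, with coefficients in $[-1,1]$, of the columns outside $F\cup\{a\}$. This event is increasing in $F$ and does not depend on whether $a\in F$. Let $\varepsilon_a$ be its probability for a fresh random rule.

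At most $q$ elements outside $F$ are stuck. Indeed, by Cramer's rule, a maximum-volume basis of the columns outside $F$ expresses all of them with coefficients in $[-1,1]$. Apply this to the union of $t/2$ independent copies of $F$, which misses each element with probability at least $1/2$. We obtain $\sum_a(1-(1-\varepsilon_a)^{t/2})\le2q$, and hence
$$\sum_a\min\{1,t\varepsilon_a\}\le6q. \tag{4}$$

Let $H$ be the set of rows that contain an element with $\varepsilon_a\ge1/t$. By (4), $|H|\le6q$. Restrict $S$ to its most common pattern on $H$, and let $p$ be the average of the remaining matrices. Then every answer is within $\tau/2$ of $Q_{(p,0)}[\bar g]$.

At least $e^{-b}t^{M-|H|}$ matrices remain. By subadditivity of entropy, the relative entropies of the rows of $p$ outside $H$, with respect to the uniform distribution, sum to at most $b$. A row with an entry below $1/(2t)$ contributes $\Omega(1/t)$. So there are only $|H|+O(bt)=o(M)$ such rows, and $p\in\Pi$.

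Call a rule *good* if every stuck $a=(e,j)\in F$ has $e\in H$ and $p_{e,c_a}=0$. Each row in $H$ has a single nonzero entry. By (4), a fresh rule fails to be good with probability at most
$$\sum_{a\in H\times[t]}\frac{\varepsilon_a}{t^2}+\sum_{a\notin H\times[t]}\frac{\varepsilon_a}{t}\le\frac{6q}{t^2}\le\frac12.$$
The set of good rules depends only on $W$ and the pattern on $H$, which have $\exp(O(t^7\log t))$ possible values. There are at least $t^{80}$ lines. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ at least a third of the lines have good rules for every such value. This event does not depend on the learner.

Suppose that $L$ has a good rule. Each $a=(e,j)\in F$ with $p_{e,c_a}>0$ is not stuck. So $\ker W$ contains a vector $v^a\in[-1,1]^I$ that equals 1 at $a$ and vanishes on the rest of $F$. Put $w=\sum_a\sigma_ap_{e,c_a}v^a$. Then $s=(p,w)\in K_L$, and $Q_s[\bar g]=Q_{(p,0)}[\bar g]$ for all $q$ queries.

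Finally, add $c_h$ to the list of queries, where $h$ is the learner's output. Note that $\overline{c_h}=0$. The $r$ points of a uniformly random non-vertical line, indexed by their first coordinate, are pairwise independent. So the average of a $[-1,1]$-valued function over the line has the same mean as over the plane, and variance at most $1/r$. Apply Chebyshev's inequality to $g((\omega,\cdot),1)$ for each $\omega\in\Omega$ and each listed $g$. For all but an $O(qB/(r\tau^2))=o(1)$ fraction of the lines, and for all states $s$, the expectation of each listed query under $P_{L,s}$ with labels $f_L$ is within $\tau/2$ of $Q_s[\bar g]$.

Choose such a line with a good rule, and take $s$ as above. All the adversary's answers are valid for this input, and the error of $h$ on it is at least $1/2-\tau>0.49$. ∎

## 5 Discussion and Further Work

Together with (1), Theorems 3.3 and 3.5 determine the worst-case relation between the strong SQ dimension and PAC query complexity over a fixed distribution. Theorems 4.2 and 4.4 determine the exponent of $d$ for convex families of marginals.

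Three questions remain. First, the family in Theorem 4.4 is specially constructed. For PAC learning over the family of all distributions, we know only that the best exponent lies between 1 and 2. Second, the lower bound of Lemma 2.2 concerns deterministic algorithms. For randomized algorithms we improve the overhead of [Fel17] only in the setting of Theorem 3.4. Third, our algorithms enumerate concepts, so unlike the algorithm of [Fel12] they do not preserve running time. We do not know whether the smaller overhead can be achieved efficiently.
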